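\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\RR{\mathbb R}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\cE{\mathcal E}\def\cZ{\mathcal Z}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\bU{\mathbf U}\def\bT{\mathbf T}\def\bV{\mathbf V}\def\one{\mathbf 1}
\def\wh{\widehat}\def\wt{\widetilde}\def\bt{\bar\tau}
\def\op{{\rm op}}\def\F{{\rm F}}\def\off{{\rm off}}

\title{Minimax Nonparametric Regression under Nonlinear Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many regression problems the response depends on $r$ latent variables that are seen only through $p$ noisy features. Optimal prediction rates are known when the features are linear in the latent variables and the factors are strong. We determine the minimax rate when the features are an unknown nonlinear embedding of the latent variables plus sub-Gaussian noise. The upper and lower bounds match up to constants, with no logarithmic factor, for every labeled sample size $n$, unlabeled sample size $N\ge n$, dimension $p>r$, noise level $\sigma$ and curvature bound $1/\ell$. The squared feature error caused by having to learn the embedding is
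$\min\{\gamma\ell^{-(r+2)},\gamma^{2/(r+4)}\}$, where $\gamma=\sigma^4p/N$.
Smooth nonlinear models are therefore no harder than linear ones, whereas Lipschitz embeddings lead to a slower, nonparametric rate. In all cases, consistent prediction is possible exactly when $n\to\infty$, $\sigma\to0$ and $\gamma\to0$. The rate is attained in polynomial time by kernel ridge regression on features predicted by iterated local principal component analysis.
\end{abstract}

\section{Introduction}

A standard way to predict from high-dimensional data is to learn a low-dimensional representation from unlabeled samples and then regress the response on it. This paper asks how accurate any predictor can be in that situation. We consider the model
\begin{equation}\label{model}
Y=f^*(Z)+\epsilon,\qquad X=F(Z)+W,
\end{equation}
where $Z\in\cZ=[0,1]^r$ is latent, $X\in\RR^p$ is observed, and both $f^*$ and the embedding $F:\cZ\to\RR^p$ are unknown. We normalize $X$ so that $F(\cZ)$ has diameter of order one, and write $\sigma$ for the size of $W$ in any one direction. The norm of $W$ can then be of order $\sigma\sqrt p$, which may far exceed the diameter of the signal.

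\begin{example}[Linear factor models]
If $F$ is linear, \eqref{model} is the usual factor-based regression model. Strong factors correspond to $\sigma^2\asymp1/p$ and weak factors to larger $\sigma$.
\end{example}

\begin{example}[Autoencoders]
The map $F$ plays the role of a decoder. A decoder with ReLU activations is Lipschitz but not differentiable, so a theory for this example has to allow unbounded curvature.
\end{example}

\begin{example}[Discrete measurements]
Suppose that $p$ binary measurements are independent given $Z$, and collect them in $X$ after division by $\sqrt p$. Then \eqref{model} holds with $F(z)=\EE[X\mid Z=z]$ and $\sigma^2\le 1/p$. Here the law of the noise depends on $Z$.
\end{example}

We observe i.i.d.\ pairs $(Y_i,X_i)$, $i\in[n]$, and $N\ge n$ further independent copies of $X$. Without unlabeled data one can split the sample, which gives the case $N=n$ up to constants. For a new observation $(Y_0,X_0)$ with latent variable $Z_0$, the excess risk of a predictor $\wh y$ is
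\[
\cE(\wh y):=\EE\bigl[f^*(Z_0)-\wh y(X_0)\bigr]^2 .
\]
This is the criterion of \citet{BHW}, averaged over the data.

\subsection{Existing approaches to regression on latent features}

Two lines of work bear on model \eqref{model}. The first concerns linear factor models \citep{SW,BBSW,FG}. \citet{BHW} bound the risk of kernel ridge regression (KRR) with any predicted features by the usual kernel rate plus the error of those features. For linear $F$ and strong factors, they show that principal component analysis (PCA) makes the added error $O(1/n+1/p)$, and they prove a matching lower bound on the risk. Their motivating examples include nonlinear representations, but for these the feature error is left as an input to the bound. How small it can be made is the question we start from.

The second line is manifold learning. Regression adapts to intrinsic dimension when the predictors lie on or very near a manifold \citep{BL,K,LMV}. Related models let the response depend on the nearest point of the manifold \citep{WM}, or remove the noise by smoothing each observation, viewed as a curve \citep{LY}. With high-dimensional noise, \citet{Shen} analyze local averaging when $\sigma\sqrt p$ is below the reach, and recover distances to accuracy about $\sigma p^{1/4}$. \citet{LC} allow $\sigma$ up to about $p^{-1/4}$. \citet{FILN} and \citet{WGR} show that a global PCA with enough components preserves a manifold. Closest to our setting, \citet{Feng} combines nearest-neighbor matching with local PCA to estimate the signal matrix of a nonlinear factor model whose errors are independent across features. These works do not determine the optimal prediction risk under \eqref{model} as a function of the noise level, the dimension and the curvature.

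\subsection{Our contributions}

\paragraph*{The minimax excess risk.}
Let $f^*$ have H\"older smoothness $s$. Let $F$ be bi-Lipschitz, with $\beta\ge s\vee2$ derivatives that are bounded at length scale $\ell\in[0,1]$. Thus the curvature is $O(1/\ell)$, and $\ell=0$ means that no derivative is required. Put $\gamma:=\sigma^4p/N$ and
\begin{align}
\delta_n&:=n^{-\frac{2s}{2s+r}}\ \vee\ \min\Bigl\{n^{-\frac2{2+r}},\ \ell^{-\frac{2r(\beta-1)}{2\beta+r}}\,n^{-\frac{2\beta}{2\beta+r}}\Bigr\},\label{delta}\\
\tau^2&:=\sigma^2+\min\Bigl\{\gamma\,\ell^{-(r+2)},\ \gamma^{\frac2{r+4}}\Bigr\},\label{tau}
\end{align}
where negative powers of zero are infinite. Theorems \ref{upper} and \ref{lower} show that
\begin{equation}\label{main}
\inf_{\wh y}\ \sup\ \cE(\wh y)\ \asymp\ \delta_n+(\tau\wedge1)^{2(s\wedge1)},
\end{equation}
with constants that do not depend on $n,N,p,\sigma$ or $\ell$. The noise may have dependent coordinates and an unknown law that changes with $Z$.

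\paragraph*{An optimal procedure in polynomial time.}
We predict the features by a sequence of PCA steps on shrinking neighborhoods of $X_0$, each neighborhood being selected by the earlier steps. The response is then fitted by a local KRR. A single global PCA suffices when $\ell=1$. Hold-out validation removes the need to know $\sigma$, $\ell$ or $s$.

Several ingredients come from earlier work. The quantity $\sigma^4p/N$ is familiar from clustering of mixtures \citep{GV,Nd,AFW}, and we delete the diagonal of the Gram matrix as in \citet{Nd} and \citet{AFW}. Iterated PCA was used by \citet{AAKK} for neighbor search near a linear subspace. Adding noise to control adaptive reuse of an observation is an idea from \citet{DF}. Our regression weights are balancing weights in the spirit of \citet{Zu}.

\paragraph*{Application to strong and weak factors.}
For strong factors and $s\ge1$, the price of not observing $Z$ beyond $\delta_n$ remains $1/p$ at every curvature. For weak factors a further term appears, even in the linear model, and its exponent depends on the smoothness of $F$.

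\medskip
Section \ref{sec:method} describes the procedure. Section \ref{sec:theory} states the bounds and explains the proof, and Section \ref{sec:app} specializes them. The proofs are in the Appendix.

\medskip\noindent{\bf Notation.}
We write $[n]=\{1,\dots,n\}$, $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_\op$ and $\|\cdot\|_\F$. For a random vector, $\|\xi\|_{L^q}=(\EE\|\xi\|^q)^{1/q}$. The matrix $\off(S)$ is $S$ with its diagonal set to zero. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $(r,s,\beta,L)$, where $L$ is introduced in Section \ref{sec:ass}. A subscript indicates further dependence.

\section{Kernel ridge regression with locally predicted inputs}\label{sec:method}

We assume $\tau\le1$, since otherwise the predictor $\wh y=0$ attains \eqref{main}. The procedure uses two constants $\eta>0$ and $C_0\ge1$, and an integer $k\le n$.

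\subsection{Prediction of features by iterated PCA}

Put $D=L\sqrt r$, $t_j=2^{-j}D$ and $\bt=\tau\vee N^{-1/r}$. Let $J\ge0$ be the largest integer with $t_J\ge(\ell D)\vee\bt$. Take disjoint batches $0,\dots,J$ of the unlabeled sample, of sizes $N_j=\lfloor2^{-(J-j)/2}N/4\rfloor$. For $j=0,\dots,J$, construct a matrix $B_j$ and a center $o_j$ as follows.
\begin{enumerate}
\item Keep the points of batch $j$ that lie in
\[
A_j:=\{x\in\RR^p:\ \|B_ix-o_i\|\le 3t_i/8\ \text{ for all }0\le i\le j-2\}.
\]
Pair them in order, dropping one if necessary. Let the rows of $\bU\in\RR^{m\times p}$ be the $m$ within-pair differences divided by $\sqrt m$.
\item Let $(\wh\lambda_l,\xi_l)$, $l\in[r_j]$, be the eigenpairs of $\off(\bU\bU^\top)$ with $\wh\lambda_l>\eta t_j^2$. Let $M\in\RR^{r_j\times m}$ have rows $\wh\lambda_l^{-1/2}\xi_l^\top$, and set $B_j=M\bU$. If $r_j=0$, this is the zero map.
\item Set $o_j=B_jX_0+\sqrt{\bt t_j}\,g_j$, where $g_j$ is a fresh standard Gaussian vector in $\RR^{r_j}$.
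\end{enumerate}
We say that $x$ \emph{passes test $j$} if $\|B_j(x-X_0)\|\le3t_j/8$. Let $j(x)$ be the first test that $x$ fails, with $j(x)=J$ if there is none. The predicted distance to $X_0$ and the predicted feature are
\[
\wh d(x):=\|B_{j(x)}(x-X_0)\|\wedge t_{j(x)},\qquad \wh g(x):=B_J(x-X_0)/t_J .
\]

\subsection{The regression step}

Let $\cN\subseteq[n]$ index the $k$ smallest values of $\wh d(X_i)$, with ties broken by index. Write $\wh Z_i=\wh g(X_i)$ and $K(u,u')=\sum_{a=1}^{\beta-1}\langle u,u'\rangle^a$. We predict
\begin{equation}\label{weights}
\wh y(X_0)=\sum_{i\in\cN}\wh w_iY_i,\qquad
\wh w\in\arg\min\Bigl\{\sum_{i,l\in\cN}w_iw_lK(\wh Z_i,\wh Z_l):\ \sum_{i\in\cN}w_i=1,\ \|w\|^2\le\frac{C_0}k\Bigr\}.
\end{equation}
This is the constrained form of KRR with an unpenalized intercept, evaluated at $\wh g(X_0)=0$. The ridge parameter is the Lagrange multiplier of the norm constraint. One prediction requires $J+1\lesssim\log(2N)$ eigendecompositions and one convex quadratic program.

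\section{Theory of regression under nonlinear factor models}\label{sec:theory}

\subsection{Assumptions}\label{sec:ass}

Fix integers $r\ge1$ and $\beta\ge2$, and real numbers $0<s\le\beta$ and $L\ge1$. Let $\sigma>0$ and $\ell\in[0,1]$.

\begin{assumption}\label{aZ}
The law $\rho$ of $Z$ has a density on $\cZ$ with values in $[1/L,L]$.
\end{assumption}
\begin{assumption}\label{aF}
For all $z,z'\in\cZ$, we have $L^{-1}\|z-z'\|\le\|F(z)-F(z')\|\le L\|z-z'\|$. If $\ell>0$, then $F$ is $\beta$ times continuously differentiable, and its partial derivatives of order $a$ have norm at most $L\ell^{1-a}$ for $2\le a\le\beta$.
\end{assumption}
\begin{assumption}\label{aW}
For all $v\in\RR^p$ and $z\in\cZ$, we have $\EE[e^{\langle v,W\rangle}\mid Z=z]\le e^{\sigma^2\|v\|^2/2}$.
\end{assumption}
\begin{assumption}\label{aY}
The partial derivatives of $f^*$ of orders $0,\dots,\lceil s\rceil-1$ are bounded by $L$. Those of order $\lceil s\rceil-1$ are H\"older continuous with exponent $s-\lceil s\rceil+1$ and constant $L$. Moreover, $\EE[\epsilon\mid Z,W]=0$ and $\EE[\epsilon^2\mid Z,W]\le1$.
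\end{assumption}

Let $\cP$ be the class of models satisfying Assumptions \ref{aZ}--\ref{aY}. Define
\[
\omega(h):=h^s\vee\bigl(h\min\{1,h/\ell\}^{\beta-1}\bigr),\qquad h_n:=(n\delta_n)^{-1/r}\in[n^{-1/r},1].
\]
The function $\omega$ is the error of approximating $f^*\circ F^{-1}$ by a polynomial at scale $h$. Direct calculation gives $\omega(h_n)^2=1/(nh_n^r)=\delta_n$.

\subsection{Non-asymptotic upper bounds of the excess risk}

\begin{theorem}\label{upper}
There are constants $\eta$ and $C_0$, depending only on $(r,\beta,L)$, for which the following holds. Grant Assumptions \ref{aZ}--\ref{aY}, and suppose that $N\ge n$ and $\tau\le1$. Choose $h\le1$ with $h_n\vee\tau\le h\le2(h_n\vee\tau)$, and let $k=\lceil nh^r\rceil$. Then the predictor \eqref{weights} satisfies
\[
\cE(\wh y)\le\sup_{z_0\in\cZ}\EE\bigl[(\wh y(X_0)-f^*(z_0))^2\mid Z_0=z_0\bigr]\le C\bigl(\delta_n+\tau^{2(s\wedge1)}\bigr).
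\]
\end{theorem}

\begin{corollary}[Adaptation]\label{adapt}
There is a polynomial-time predictor that depends on $(r,\beta,L)$ but not on $(\sigma,\ell,s)$, and that satisfies $\cE(\wh y)\le C(\delta_n+(\tau\wedge1)^{2(s\wedge1)})$ on $\cP$ whenever $N\ge n$.
\end{corollary}

\subsection{Minimax lower bound of the excess risk}

\begin{theorem}\label{lower}
There is $L_0=L_0(r,s,\beta)$ such that, for all $L\ge L_0$, $N\ge n\ge1$, $p>r$, $\sigma>0$ and $\ell\in[0,1]$,
\[
\inf_{\wh y}\ \sup_{\cP}\ \cE(\wh y)\ \ge\ c\bigl(\delta_n+(\tau\wedge1)^{2(s\wedge1)}\bigr).
\]
The infimum is over all possibly randomized predictors. The bound already holds for independent errors $W\sim N(0,\sigma^2I_p)$ and $\epsilon\sim N(0,1)$. If $\ell=1$, it already holds for linear $F$.
\end{theorem}

\begin{remark}[Sources of error]
The term $\delta_n$ is present even when $\sigma$ is negligible and unlabeled data are unlimited. The term $\sigma^2$ in $\tau^2$ comes from the noise in $X_0$ itself. The rest of $\tau^2$ is the cost of learning the embedding. It is $O(\sigma^2)$ exactly when
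\[
N\gtrsim p\,\sigma^2(\ell\vee\sigma)^{-(r+2)} .
\]
This requirement ranges from $p\sigma^2$ for smooth embeddings to $p\sigma^{-r}$ for Lipschitz ones.
\end{remark}

\begin{remark}[Scope]
Unlike the general bound of \citet{BHW}, our results require a bounded density and a H\"older class. The constants grow quickly with $r$ and have not been optimized. The risk is measured against $f^*(Z)$, and we do not determine the regret relative to $\EE[Y\mid X]$.
\end{remark}

\subsection{Proof techniques of Theorem \ref{upper}}

The central step is the following bound on the predicted distance.

\begin{proposition}\label{dist}
Grant Assumptions \ref{aZ}--\ref{aW} and $\tau\le1$. Let $(Z,X)$ be a further independent draw. For all $z_0,z\in\cZ$, $q>0$ and positive $t\ge d:=\|F(z)-F(z_0)\|$,
\[
\PP\bigl(|\wh d(X)-d|>t/2\ \big|\ Z_0=z_0,\ Z=z\bigr)\le C_q(\bt/t)^q .
\]
\end{proposition}

To see where $\tau$ comes from, note that a neighborhood of radius $t$ holds about $Nt^r$ unlabeled points. PCA on these points yields coordinates with squared noise $\sigma^2+\gamma t^{-(r+2)}$. They can be used to halve the neighborhood as long as this is below $t^2$. The iteration therefore reaches $t\asymp\sigma\vee\gamma^{1/(r+4)}$, unless it first reaches $t\asymp\ell$, below which one linear map serves all scales.

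There are three difficulties. First, the local principal directions need not be estimable and there is no eigengap. Lemma \ref{pca} shows directly that the PCA scores preserve the lengths of secants. Second, selecting points by their noisy features biases their noise. We control the selected law through the decay of the inclusion probability. Third, $B_j$ depends on $W_0$ through all the earlier centers. The perturbation in step 3 lets us compare the procedure with one that never sees $W_0$, at a cost that does not grow with $J$. We never take a union bound over the sample, and the failure probabilities form a geometric series over scales. This is why no logarithm appears.

\section{Application to strong and weak factor models}\label{sec:app}

Suppose that the raw features have noise level one and signal $p^{\alpha/2}F(Z)$, where $0<\alpha\le1$ is the factor strength. After normalization, $\sigma^2=p^{-\alpha}$.

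\begin{corollary}\label{factor}
Let $N=n$, $s\ge1$, $p>r$ and $L\ge L_0$. Up to constants and truncation at one, the minimax excess risk is as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Linear or smooth embedding $(\ell=1)$ & $n^{-2s/(2s+r)}+p^{-\alpha}+p^{1-2\alpha}/n$\\
Lipschitz embedding $(\ell=0)$ & $n^{-2/(2+r)}+p^{-\alpha}+(p^{1-2\alpha}/n)^{2/(r+4)}$\\
Strong factors $(\alpha=1)$, any $\ell$ & $\delta_n+1/p$\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
The first two rows follow by substitution in \eqref{main}. In the third, $\gamma=1/(np)$. If $n\ell^{r+2}\ge1$, then $\gamma\ell^{-(r+2)}\le1/p$. Otherwise $\delta_n\ge n^{-2/(2+r)}$, and $\gamma^{2/(r+4)}$ is a weighted geometric mean of $n^{-2/(2+r)}$ and $1/p$.
\end{proof}

For $\alpha=\ell=1$ we obtain $n^{-2s/(2s+r)}+1/p$, the rate that \citet{BHW} obtain for linear models and Sobolev kernels. Here $J=0$, so our features are one linear projection of $X$, possibly with more than $r$ components. For smooth embeddings, no nonlinear encoder can improve on the rate that this projection achieves.

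\appendix
\section{Main Proofs}

In Sections \ref{A1}--\ref{A4} we condition on $Z_0=z_0$ and write $v(z)=F(z)-F(z_0)$ and $d(z)=\|v(z)\|\le D$. Bounds with a free exponent $q$ hold for every $q\ge2$, and we rename $q$ after taking roots. Assumptions \ref{aZ} and \ref{aF} give, for $z\in\cZ$ and $0<t\le D$,
\begin{equation}\label{vol}
ct^r\le\rho\{z':\|F(z')-F(z)\|\le t\}\le Ct^r,\qquad \int(1+d/t)^{-a}\,{\rm d}\rho\le C_at^r\quad(a>r).
\end{equation}

\subsection{One step of PCA without an eigengap}\label{A1}

\begin{lemma}\label{pca}
Let $\sigma\le t$, $\theta\in(0,1/4]$, $\pi_0\in(0,1]$ and $\eta=\pi_0\theta^2/8$. Let $(T_i,V_i)$, $i\in[m]$, be i.i.d.\ copies of a pair $(T,V)$ of possibly dependent vectors in $\RR^p$. Suppose that $\EE V=0$ and, for all $q\ge2$ and $v\in\RR^p$,
\[
\|T\|_{L^q}\le C_qt,\qquad \|\langle V,v\rangle\|_{L^q}\le C\sqrt q\,\sigma\|v\|.
\]
Let $\bT$ and $\bV$ have rows $T_i/\sqrt m$ and $V_i/\sqrt m$. Construct $M$ from $\bU=\bT+\bV$ as in step 2, with threshold $\eta t^2$. Put $B=M\bU$, $P=M\bT$ and $\zeta^2=\sigma^2+\sigma^4p/(mt^2)$. With probability at least $1-C'_q(\zeta/t+m^{-1/2})^q$:
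\begin{enumerate}
\item[(i)] $M$ has at most $C'$ rows, $\sigma\|B\|_\F\le C'\zeta$ and $\|P\|_\op\le1+\theta$;
\item[(ii)] $\|Pv\|\ge\|v\|-10\theta t$ for all $v$ in $\mathcal V:=\{v:\PP(\|T-v\|\le\theta t)\ge\pi_0\}$.
\end{enumerate}
The primed constants depend only on $\theta$, $\pi_0$, $q$ and the constants in the hypothesis, and $C'$ does not depend on $q$.
\end{lemma}

\begin{proof}
Let $G=\bT\bT^\top$ and $\wh G=\off(\bU\bU^\top)$, so that
\[
\wh G-G=-{\rm diag}(G)+\off(\bT\bV^\top+\bV\bT^\top)+\off(\bV\bV^\top).
\]
We bound the $L^q$ norms of the three operator norms. The first is at most $m^{-1}(\sum_i\|T_i\|^4)^{1/2}$, whose $L^q$ norm is $\lesssim_qt^2/\sqrt m$ by Minkowski's inequality. Next, $\|\off(\bT\bV^\top)\|_\F^2=m^{-2}\sum_{i\ne l}\langle T_i,V_l\rangle^2$. Since $T_i$ and $V_l$ are independent, the second term contributes $\lesssim_q\sigma t$.

The third term is four times the average, over $I\subseteq[m]$, of the matrix whose only nonzero block is $\bV_I\bV_{I^c}^\top$. Let $\Pi$ project onto the row space of $\bV_{I^c}$. It has rank at most $m$ and is independent of $\bV_I$. By Lemma \ref{subg}(ii),
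\[
\|\bV_I\bV_{I^c}^\top\|_\op\le\|\bV_I\Pi\|_\op\|\bV_{I^c}\|_\op
\]
has $L^q$ norm $\lesssim_q\sigma^2(1+\sqrt{p/m})\le2\zeta t$.

Markov's inequality, the Marcinkiewicz--Zygmund inequality and Lemma \ref{subg}(ii) now give, respectively and with the stated probability,
\[
\|\wh G-G\|_\op\le\theta\eta t^2,\qquad {\rm tr}\,G\le Ct^2,\qquad\|\bV\|_\op\le C\sigma(1+\sqrt{p/m}).
\]
By Weyl's inequality, $\wh G$ has at most $2C/\eta$ eigenvalues above $\eta t^2$. Since $M\wh GM^\top=I$ and $\|M\|_\op^2\le(\eta t^2)^{-1}$, we have $\|P\|_\op^2=\|MGM^\top\|_\op\le1+\theta$. Also $\sigma\|B\|_\op\le\sigma\|P\|_\op+\sigma\|M\|_\op\|\bV\|_\op\le C'\zeta$. As $B$ has bounded rank, (i) follows.

For (ii), take a maximal subset of $\mathcal V$ with pairwise distances greater than $2\theta t$. It has at most $1/\pi_0$ points. Outside an event of probability $\pi_0^{-1}e^{-\pi_0m/8}$, each of them is within $\theta t$ of at least $\pi_0m/2$ of the $T_i$. Thus every $v\in\mathcal V$ has a set $I$ with $|I|\ge\pi_0m/2$ and $\|T_i-v\|\le3\theta t$ for $i\in I$. Put $x=\sqrt m\,\one_I/|I|$ and $\bar T=\bT^\top x$. Then $\|x\|^2\le2/\pi_0$, $\|\bar T-v\|\le3\theta t$, and
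\[
\|M\wh Gx\|^2=\sum_{\wh\lambda_l>\eta t^2}\wh\lambda_l\langle\xi_l,x\rangle^2\ge x^\top\wh Gx-\eta t^2\|x\|^2\ge\|\bar T\|^2-(1+\theta)\eta t^2\|x\|^2 .
\]
Since $P\bar T=MGx$ and $\|M(G-\wh G)x\|\le\theta\sqrt\eta\,t\|x\|$, we get
\[
\|P\bar T\|\ge\|\bar T\|-2\sqrt\eta\,t\|x\|\ge\|\bar T\|-\theta t .
\]
Replacing $\bar T$ by $v$ costs at most $9\theta t$.
\end{proof}

\subsection{Control of all scales}

Let $\theta\le1/208$ be a constant depending only on $(r,L)$, to be fixed in Lemma \ref{last}. At level $i$, split $\bU=\bT+\bV$ into signal and noise, and let $P_i=M\bT$. For a constant $C_*$, consider the conditions
\begin{enumerate}
\item[(a)] $r_i\le C_*$ and $\sigma\|B_i\|_\F\le C_*\tau$;
\item[(b)] $\|P_i\|_\op\le1+\theta$, and $\|P_iv\|\ge\|v\|-10\theta t_i$ whenever $v=F(z)-F(z')$ with $d(z),d(z')\le t_i$;
\item[(c)] $\|(B_i-P_i)v(z)\|\le\theta t_i$ whenever $d(z)\le t_i$;
\item[(d)] $\|o_{i-1}-B_{i-1}F(z_0)\|\le\theta t_{i-1}$, if $i\ge1$;
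\item[(e)] $\|B_iW_0\|\le\bt^{3/4}t_i^{1/4}$.
\end{enumerate}
Put $c_*=\theta^4\wedge(\theta/C_*)$. If $\bt\le c_*t_j$, let $\Omega_j$ be the event that (a)--(e) hold for all $i\le j$, and let $\Omega_j'$ be the same event without (e). Otherwise let $\Omega_j=\emptyset$. Both $\Omega_{-1}$ and $\Omega'_{-1}$ are the sure event. On $\Omega_j$, condition (e) gives $\|B_iW_0\|\le\theta t_i$ for $i\le j$. Conditions (b) and (c) imply
\begin{equation}\label{iso}
\bigl|\,\|B_iv(z)\|-d(z)\bigr|\le11\theta t_i\qquad\text{whenever }d(z)\le t_i .
\end{equation}

\begin{lemma}\label{scales}
There are $\eta$ and $C_*$, depending only on $(r,L)$, such that $\PP(\Omega_j^c)\le C_q(\bt/t_j)^q$ for $0\le j\le J$. Moreover, for an independent draw $(Z,X)$, the error $e:=B_J(X-X_0)-P_Jv(Z)$ satisfies
\begin{equation}\label{err}
\EE\bigl[\|e\|^q\one_{\Omega_J}\mid Z\bigr]\le C_q\tau^q\bigl(1+d(Z)/t_J\bigr)^q .
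\end{equation}
\end{lemma}

\begin{proof}
We may assume $\bt\le c_*t_j$. Let $\wt\PP$ be the law of the procedure when step 3 uses $F(z_0)$ in place of $X_0$. Under $\wt\PP$, the noise $W_0$ is independent of all batches and centers.

\medskip\noindent\emph{Step 1: The law of a selected point.}
Work under $\wt\PP$. Condition on batches $0,\dots,j-1$ and on $o_0,\dots,o_{j-2}$, and suppose that $\Omega'_{j-1}$ holds. For a fresh point put $\pi(z)=\PP(X\in A_j\mid Z=z)$. For $i\le j-2$ we have $\sigma\|B_i\|_\F\le C_*\tau\le\theta t_j$. Lemma \ref{subg}(i) therefore gives
\begin{equation}\label{fresh}
\PP(\|B_iW\|>\theta t_i\mid Z)\le C_q(t_j/t_i)^q ,
\end{equation}
where $C_q$ depends on $q$ alone. We can take $C_2=1$, since $\EE[\|B_iW\|^2\mid Z]\le\sigma^2\|B_i\|_\F^2$. If $\|B_iW\|\le\theta t_i$ and $d(Z)\le t_i$, then \eqref{iso} and (d) show that
\[
\bigl|\,\|B_iX-o_i\|-d(Z)\bigr|\le13\theta t_i\le t_i/16 .
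\]
If $d(z)\le5t_j/4$, then $d(z)\le5t_i/16$ for all $i\le j-2$. Summing \eqref{fresh} with $q=2$ gives $\pi(z)\ge1/2$. If $d(z)>2t_j$, there is $i\le j-2$ with $t_i/2<d(z)\le t_i$, and $X\in A_j$ forces $\|B_iW\|>\theta t_i$. Hence $\pi(z)\le C_q(1+d(z)/t_j)^{-q}$ for all $z$. By \eqref{vol},
\[
ct_j^r\le\int\pi\,{\rm d}\rho\le\int\sqrt\pi\,{\rm d}\rho\le Ct_j^r .
\]
Let $Q$ be the law of $(Z,W)$ given $X\in A_j$. Then $\EE_Qd(Z)^q\le C_qt_j^q$. For $d(z)\le t_j$, we also have $Q(\|F(Z)-F(z)\|\le\theta t_j/2)\ge c\theta^r$. Finally, the Cauchy--Schwarz inequality conditional on $Z$ gives
\[
\EE_Q|\langle W,v\rangle|^q\le\frac{\int\sqrt\pi\,{\rm d}\rho}{\int\pi\,{\rm d}\rho}\,(C\sqrt q\,\sigma\|v\|)^q .
\]
Let $T=F(Z)-F(Z')$ and $V=W-W'$ for two independent draws from $Q$. Then $V$ is symmetric, and the hypotheses of Lemma \ref{pca} hold with $t=t_j$. With $\pi_0=c\theta^{2r}$, the set $\mathcal V$ contains all secants in (b). We set $\eta=\pi_0\theta^2/8$. None of the constants in this step depends on $j$, $\eta$ or $C_*$.

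\medskip\noindent\emph{Step 2: Level $j$ under $\wt\PP$.}
Put $\mu_j=2^{-(J-j)/2}Nt_j^r=Nt_J^{1/2}t_j^{r-1/2}$. Since $t_J\ge\bt\ge N^{-1/r}$,
\[
\mu_j\ge(t_j/\bt)^{1/2},\qquad\mu_jt_j^2\ge Nt_J^{r+2}.
\]
The number of selected points is binomial with mean at least $cN_jt_j^r$. Thus $m\ge c\mu_j$, except with probability $Ce^{-c\mu_j}$. Given their number, the selected points are i.i.d.\ from $Q$. From \eqref{tau} we have $\tau^2=\sigma^2+\gamma(\ell\vee\gamma^{1/(r+4)})^{-(r+2)}$ and $t_J\ge\ell\vee\tau\ge\ell\vee\gamma^{1/(r+4)}$. Therefore, when $m\ge c\mu_j$,
\[
\zeta^2\le\sigma^2+C\gamma t_J^{-(r+2)}\le C\tau^2 .
\]
Lemma \ref{pca} now determines $C_*$, and gives (a) and (b) at level $j$ except with probability $C_q(\bt/t_j)^q$. For (c), note that
\begin{equation}\label{MV}
\|(B_j-P_j)v\|=\|M\bV v\|\le\frac1{\sqrt\eta\,t_j}\Bigl(\frac1m\sum_{i=1}^m\langle V_i,v\rangle^2\Bigr)^{1/2}.
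\end{equation}
The set $\{v(z):d(z)\le t_j\}$ is covered by $(Ct_j/x)^r$ balls of radius $x\le t_j$. By Lemma \ref{subg}(iii), the supremum of \eqref{MV} over this set has $L^q$ norm at most $C_q\sigma$. Markov's inequality gives (c). Condition (d) follows from $r_{j-1}\le C_*$ and the Gaussian tail. Condition (e) follows from (a), the independence of $W_0$ and Lemma \ref{subg}(i). Each fails with probability at most $C_q(\bt/t_j)^q$ after renaming $q$. Hence
\begin{equation}\label{ref}
\wt\PP(\Omega_{j-1}\setminus\Omega_j)\le C_q(\bt/t_j)^q .
\end{equation}

\noindent\emph{Step 3: Change of measure.}
Let $\mathcal F_j$ be generated by $W_0$, batches $0,\dots,j$ with their latent variables, and $o_0,\dots,o_{j-1}$. Then $\Omega_j\in\mathcal F_j$. Put $\nu_i=B_iW_0/\sqrt{\bt t_i}$, which is $\mathcal F_i$-measurable, and $\wt g_i=(o_i-B_iF(z_0))/\sqrt{\bt t_i}$. Given $\mathcal F_i$, the vector $\wt g_i$ is $N(\nu_i,I)$ under $\PP$ and $N(0,I)$ under $\wt\PP$. The likelihood ratio on $\mathcal F_j$ is therefore
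\[
\Lambda_j=\prod_{i<j}\exp\bigl(\langle\wt g_i,\nu_i\rangle-\|\nu_i\|^2/2\bigr),
\qquad\text{and}\qquad
\wt\EE\Bigl[\Lambda_j^2\exp\Bigl(-\sum_{i<j}\|\nu_i\|^2\Bigr)\Bigr]=1 .
\]
On $\Omega_{j-1}$, condition (e) gives $\sum_{i<j}\|\nu_i\|^2\le\sum_{i<j}(\bt/t_i)^{1/2}\le4$. By Cauchy--Schwarz, every $\mathcal F_j$-measurable $\xi\ge0$ satisfies
\begin{equation}\label{com}
\EE[\xi\one_{\Omega_{j-1}}]\le\exp(2)\bigl(\wt\EE[\xi^2\one_{\Omega_{j-1}}]\bigr)^{1/2}.
\end{equation}
Thus \eqref{ref} also holds under $\PP$. Summing over the levels up to $j$ proves the first claim.

For \eqref{err}, write $e=(B_J-P_J)v(Z)+B_JW-B_JW_0$. On $\Omega_J$ and given $Z$, the three terms have $L^q(\wt\PP)$ norms at most $C_q\sigma d(Z)/t_J$, $C_q\tau$ and $C_q\tau$. This follows from \eqref{MV}, (a) and Lemma \ref{subg}(i). The bound on $B_JW$ holds equally under $\PP$, and \eqref{com} transfers the other two.
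\end{proof}

\begin{lemma}\label{last}
If $\theta$ is small enough in terms of $(r,L)$, the following holds on $\Omega_J$. We have $\ell D\le t_J<2\ell D$. Moreover, $\|P_Jv\|\ge\frac34\|v\|$ for every $v$ in the range of the Jacobian $F'(z_0)$, and for every $v=v(z)$ with $d(z)\le t_J$.
\end{lemma}

\begin{proof}
By definition, $t_J<2((\ell D)\vee\bt)$. If $\Omega_J\ne\emptyset$, then $\bt\le t_J/2$, which proves the first claim and shows that $\ell>0$. In the rest of this proof, $C$ does not depend on $\theta$.

Put $\kappa=\sqrt\theta\,\ell$, and choose a subcube of $\cZ$ of side $\kappa$ that contains $z_0$. For any unit vector $u$, it contains points with $z-z'=\kappa u$. They satisfy $d(z),d(z')\le t_J$ and
\[
\|(F(z)-F(z'))/\kappa-F'(z_0)u\|\le C\sqrt\theta .
\]
Condition (b) then gives $\|P_JF'(z_0)u\|\ge\|F'(z_0)u\|-C\sqrt\theta$, while $\|F'(z_0)u\|\ge1/L$. If $0<\|z-z_0\|\le\kappa$, then $v(z)/\|z-z_0\|$ is within $C\sqrt\theta$ of some such $F'(z_0)u$. If $\|z-z_0\|>\kappa$, then (b) applies directly and $10\theta t_J\le C\sqrt\theta\,d(z)$. In every case $\|P_Jv\|\ge(1-C\sqrt\theta)\|v\|$.
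\end{proof}

\subsection{Proof of Proposition \ref{dist}}

Both $d$ and $\wh d$ lie in $[0,D]$, so we may assume $t\le2D$. Let $j$ be the largest index in $\{0,\dots,J\}$ with $t_j\ge t/2$. By Lemmas \ref{scales} and \ref{subg}(i), outside an event of probability $C_q(\bt/t)^q$, the event $\Omega_j$ holds and $\|B_iW\|\le\theta t_i$ for all $i\le j$. Then \eqref{iso} gives
\[
\bigl|\,\|B_i(X-X_0)\|-d\,\bigr|\le t_i/16\qquad\text{whenever $i\le j$ and $d\le t_i$}.
\]
We have $d\le t_0$. If $d\le t_i$ and $X$ passes test $i\le j$, then $d\le7t_i/16<t_{i+1}$. There are three cases.
\begin{itemize}
\item The first failed test is some $i\le j$. Then $5t_i/16\le d\le t_i$, and $|\wh d-d|\le t_i/16\le d/5$.
\item Tests $0,\dots,j$ are passed and $j<J$. Then both $d$ and $\wh d$ are at most $t_{j+1}<t/2$.
\item All tests are passed and $j=J$. Then $d\le t_J$, and Lemma \ref{last} gives $|\wh d-d|\le d/4+\|e\|$. By \eqref{err}, the probability that $\Omega_J$ holds and $\|e\|>t/4$ is at most $C_q(\tau/t)^q$. \qed
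\end{itemize}

\subsection{Proof of Theorem \ref{upper}: bounding the excess risk}\label{A4}

Write $d_i=d(Z_i)$ and $\wh d_i=\wh d(X_i)$. Note that $\bt\le h$, $1\le nh^r\le k\le2nh^r$ and $1/k\le\delta_n$.

\begin{lemma}\label{nbr}
For every $a>0$, we have $\EE[k^{-1}\sum_{i\in\cN}d_i^a]\le C_ah^a$. Moreover, for a suitable $C_0=C_0(r,\beta,L)$, there is an event $\Omega_w$ with $\PP(\Omega_w^c)\le C_q((\bt/h)^q+k^{-q})$ on which some $w^0$, feasible in \eqref{weights}, satisfies
\[
\sum_{i\in\cN}w_i^0H(Z_i)=H(z_0)\qquad\text{for every polynomial $H$ of degree less than $\beta$}.
\]
\end{lemma}

\begin{proof}
Call $i$ \emph{bad} if $d_i>h$ and $\wh d_i<d_i/2$. By Proposition \ref{dist} and \eqref{vol}, for $a\ge0$ and $q>a+r$,
\begin{equation}\label{bad}
\EE\sum_{i\text{ bad}}d_i^a\le C_qn\bt^q\int_{d>h}d^{a-q}\,{\rm d}\rho\le C_{a,q}\,kh^a(\bt/h)^q .
\end{equation}
Every other index satisfies $d_i\le h\vee2\wh d_i$. Let $\cN^*$ index the $k$ smallest $d_i$. Then $\sum_{\cN}\wh d_i^a\le\sum_{\cN^*}\wh d_i^a$, and Proposition \ref{dist} gives $\EE[\wh d_i^a\mid Z_1,\dots,Z_n]\le C_a(d_i^a+h^a)$. By \eqref{vol} and Chernoff's bound, there is $C_1\ge1$ such that
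\begin{equation}\label{count}
\PP\bigl(\#\{i:d_i\le t\}<2k\bigr)\le e^{-cnt^r}\qquad\text{for }C_1h\le t\le D .
\end{equation}
Since $nt^r\ge(t/h)^r$, it follows that $\EE\max_{\cN^*}d_i^a\le C_ah^a$. This proves the first claim.

We next show that, with the stated probability, the set $\cN'=\{i\in\cN:d_i\le4C_1h\}$ has at least $k/2$ elements. This is trivial if $C_1h\ge D$. Otherwise, by \eqref{count}, at least $2k$ indices have $d_i\le C_1h$. The expected number of these with $\wh d_i>2C_1h$ is at most $C_qk(\bt/h)^q$, so we may assume that there are at most $k$. Then $\wh d_i\le2C_1h$ for all $i\in\cN$. By \eqref{bad} with $a=0$, we may also assume that at most $k/2$ indices are bad. Thus $|\cN'|\ge k/2$.

Put $y_i=(Z_i-z_0)/h$ and $R=4C_1L$. Let $\Psi(y)$ be the vector of monomials of degree less than $\beta$. Nonzero polynomials vanish on null sets. By compactness, there is therefore $\kappa\in(0,1]$ such that, for every unit vector $x$, the set
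\[
\{y:\|y\|\le R,\ |\langle x,\Psi(y)\rangle|\le2\kappa\}
\]
has volume at most $1/(16L)$. The number of $y_i$ in this set is binomial with mean at most $k/16$, so it exceeds $k/4$ with probability at most $e^{-ck}$. Take a union bound over a fixed finite net of unit vectors that approximates each $\langle x,\Psi\rangle$ to within $\kappa$ on $\{\|y\|\le R\}$. Then, for every unit $x$, at least $k/4$ elements of $\cN'$ have $|\langle x,\Psi(y_i)\rangle|>\kappa$. Hence
\[
S:=\sum_{i\in\cN'}\Psi(y_i)\Psi(y_i)^\top\succeq(\kappa^2k/4)I .
\]
Set $w_i^0=\Psi(y_i)^\top S^{-1}\Psi(0)$ on $\cN'$, and $w_i^0=0$ elsewhere. Then $\sum_iw_i^0\Psi(y_i)=\Psi(0)$ and $\|w^0\|^2\le4/(\kappa^2k)$. We take $C_0=4/\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The weights do not depend on the responses. The conditional risk is thus at most $\EE\Delta^2+C_0/k$, where $\Delta=\sum_{\cN}\wh w_i(f^*(Z_i)-f^*(z_0))$. Since $\omega(x)\le x^{s\wedge1}$ for $x\le1$, we have $\omega(h)^2\lesssim\delta_n+\tau^{2(s\wedge1)}$. It therefore suffices to prove
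\begin{equation}\label{goal}
\EE\Delta^2\lesssim\omega(h)^2+\tau^2+1/k .
\end{equation}

\noindent\emph{Step 1: A first-order bound.}
By Cauchy--Schwarz, $\Delta^2\lesssim k^{-1}\sum_{\cN}d_i^{2(s\wedge1)}$. If $s\le1$ or $h\ge\ell$, then $\omega(h)\ge h^{s\wedge1}$, and Lemma \ref{nbr} proves \eqref{goal}. From now on let $s>1$ and $h<\ell\le t_J$. Put $\Omega=\Omega_J\cap\Omega_w$. By Lemmas \ref{scales} and \ref{nbr},
\[
\EE[\Delta^2\one_{\Omega^c}]\le(\EE\Delta^4)^{1/2}\PP(\Omega^c)^{1/2}\lesssim h^2\bigl((\bt/h)^{r+2}+1/k\bigr)\lesssim\tau^2+1/k .
\]
The last step uses $(\bt/h)^{r+2}\le(\tau/h)^2+1/(Nh^r)$.

\medskip\noindent\emph{Step 2: Polynomial approximation on $\Omega$.}
For $u=(z-z_0)/t_J$ with $z\in\cZ$, define
\[
\Gamma(u)=P_Jv(z)/t_J,\qquad\phi(u)=(f^*(z)-f^*(z_0))/t_J .
\]
By Lemma \ref{last}, $t_J\asymp\ell$. Thus the derivatives of $\Gamma$ of orders $1,\dots,\beta$ are bounded by a constant, and $\Gamma'(0)$ has a left inverse $\Gamma^-$ of bounded norm. Let $\phi_0$ be the Taylor polynomial of $\phi$ at zero of degree $\lceil s\rceil-1$. Its coefficients are bounded, and $|\phi(u)-\phi_0(u)|\lesssim t_J^{s-1}\|u\|^s$.

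Call a polynomial $H$ on $\RR^{r_J}$ \emph{admissible} if it has degree less than $\beta$, bounded coefficients and $H(0)=0$. Let $\mathsf TH$ be the Taylor polynomial of $H\circ\Gamma$ at zero of degree $\beta-1$. Then $|H(\Gamma(u))-\mathsf TH(u)|\lesssim\|u\|^\beta$. This is Taylor's theorem for $\|u\|\le1$, and follows from $\|\Gamma(u)\|\lesssim\|u\|$ otherwise.

There is an admissible $H^*$ with $\mathsf TH^*=\phi_0$. To construct it, start from $H=0$. For $a=1,\dots,\beta-1$ in turn, add $R_a(\Gamma^-\,\cdot)$ to $H$, where $R_a$ is the homogeneous part of degree $a$ of the current $\phi_0-\mathsf TH$. Since $\Gamma^-\Gamma(u)=u+O(\|u\|^2)$, this removes the error of degree $a$ and leaves lower degrees unchanged.

\medskip\noindent\emph{Step 3: Comparison of weights on $\Omega$.}
Write $u_i=(Z_i-z_0)/t_J$ and $\wh Z_i=\Gamma(u_i)+e_i/t_J$, with $e_i$ as in Lemma \ref{scales}. Every admissible $H$ satisfies
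\begin{equation}\label{rem}
|H(\wh Z_i)-\mathsf TH(u_i)|\lesssim\varrho_i:=\|u_i\|^\beta+\frac{\|e_i\|}{t_J}\Bigl(1+\|u_i\|+\frac{\|e_i\|}{t_J}\Bigr)^{\beta-2}.
\end{equation}
Put $\bar\varrho^2=k^{-1}\sum_{\cN}\varrho_i^2$. The objective in \eqref{weights} equals $I(w)^2:=\sum_{a=1}^{\beta-1}\|\sum_iw_i\wh Z_i^{\otimes a}\|^2$. The entries of these tensors are weighted sums of admissible monomials, and their number is bounded because $r_J\le C_*$. Since $\sum_iw_i^0\,\mathsf TH(u_i)=0$, \eqref{rem} and Cauchy--Schwarz give $I(w^0)\lesssim\bar\varrho$. By optimality of $\wh w$,
\[
\Bigl|\sum_i\wh w_iH^*(\wh Z_i)\Bigr|\lesssim I(\wh w)\le I(w^0)\lesssim\bar\varrho .
\]
Now $\Delta=t_J\sum_i\wh w_i\phi(u_i)$. Applying \eqref{rem} to $H^*$ yields
\begin{equation}\label{bias}
\Delta^2\lesssim t_J^2\bar\varrho^2+k^{-1}\sum_{i\in\cN}d_i^{2s}.
\end{equation}

\noindent\emph{Step 4: Taking expectations.}
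The set $\cN$ depends on the $e_i$. To handle this, put $x_i=1+d_i/h$. For $a\ge1$, Cauchy--Schwarz gives
\[
\EE\Bigl[\frac{\one_\Omega}k\sum_{i\in\cN}\|e_i\|^a\Bigr]
\le\Bigl(\frac1k\sum_{i=1}^n\EE\frac{\one_{\Omega_J}\|e_i\|^{2a}}{x_i^{2a+r+1}}\Bigr)^{1/2}
\Bigl(\EE\frac1k\sum_{i\in\cN}x_i^{2a+r+1}\Bigr)^{1/2}\le C_a\tau^a .
\]
Here the first factor is bounded by \eqref{err} and \eqref{vol}, and the second by Lemma \ref{nbr}. Since $\tau\le h\le t_J$, this bound, Lemma \ref{nbr} and H\"older's inequality give $\EE[\one_\Omega t_J^2\bar\varrho^2]\lesssim\ell^{2-2\beta}h^{2\beta}+\tau^2$. The last term in \eqref{bias} has expectation $\lesssim h^{2s}$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Corollary \ref{adapt}}

We may assume $n\ge2$. Let $\mathcal G=\{2^{-i}:0\le i\le\log_2n\}$. Using half of the labeled sample, run the procedure for all $\tau',h\in\mathcal G$ and $\ell'\in\mathcal G\cup\{0\}$, and clip each output to $[-L,L]$. Draw the Gaussian variables once and use them for all query points.

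One candidate has risk of the required order. To see this, round $\ell$ down to the grid. This multiplies $\delta_n$ by at most a constant, and changes $\tau$ to at most $C(\tau+1/n)$. If the new value exceeds one, clipping suffices. Otherwise round it up to some $\tau'\in\mathcal G$, which corresponds to a noise level $\sigma'\ge\sigma$. The model belongs to the class with parameters $(\sigma',\ell')$. Theorem \ref{upper} applies for some $h\in\mathcal G$, and $n^{-2(s\wedge1)}\le\delta_n$.

Select the candidate $\wh l$ with the least squared error on the other half. Condition on the candidates, and let $R_l$ be their excess risks. Let $\wh R_l$ be the validation error minus the average of the $\epsilon_i^2$. It has mean $R_l$ and variance at most $CR_l/n$. Hence $\xi_l=(|\wh R_l-R_l|-R_l/2)_+$ has mean at most $C/n$. Since $R_{\wh l}\le3\min_lR_l+4\sum_l\xi_l$, selection adds at most $C\log^3(n)/n\lesssim\delta_n$. \qed

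\subsection{Proof of Theorem \ref{lower}: the minimax lower bound}

All errors in this proof are Gaussian, and $\mathbf e_1$ is the first coordinate vector. When $1/b$ is an integer, partition $\cZ$ into cells $z_l+[0,b]^r$. Fix a smooth $\chi$ with $0\le\chi\le1$ that is compactly supported in $(0,1)^r$ and equals one on $[1/4,3/4]^r$. Put $\chi_l(z)=\chi((z-z_l)/b)$, and call $z_l+[b/4,3b/4]^r$ the \emph{core} of cell $l$.

\medskip\noindent\emph{Step 1: The term $\delta_n$.}
Take $b=1/\lceil1/h_n\rceil$. Let $\Theta$ be uniform on $\cZ$, and let $X=(\Theta,0)+W$. For $\varsigma_l\in\{0,1\}$, put $g=A\sum_l\varsigma_l\chi_l$. We use two families, each with a small constant $c$.

In the first, $A=cb^s$, $Z=\Theta$, $F(z)=(z,0)$ and $f^*=g$.

In the second, $A=cb\min\{1,b/\ell\}^{\beta-1}$, $Z=\Phi(\Theta):=\Theta+g(\Theta)\mathbf e_1$, $F=(\Phi^{-1},0)$ and $f^*(z)=\langle z,\mathbf e_1\rangle$. Here $\|\Phi'-I\|_\op\le1/2$, so $\Phi$ is a bi-Lipschitz bijection of $\cZ$ and the density of $Z$ lies in $[2/3,2]$. If $\ell>0$, the derivatives of $g$ of order $a\in[\beta]$ are $O(Ab^{-a})=O(\ell^{1-a})$. The inverse function theorem, applied to $x\mapsto\Phi(\ell x)/\ell$, then verifies Assumption \ref{aF}.

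In both families, $Y$ is a known function of $\Theta$ plus $g(\Theta)+\epsilon$. A statistician who sees the $\Theta$'s can simulate the $X$'s and the unlabeled sample. Both values of $A$ satisfy $nb^rA^2\le nh_n^r\omega(h_n)^2=1$, and the larger is $\gtrsim\omega(h_n)$. Lemma \ref{assouad} gives the lower bound $c\delta_n$.

\medskip\noindent\emph{Step 2: Hiding one coordinate in each cell.}
Let $Z$ be uniform and $p'=p-r\ge p/(r+1)$. Suppose that $b\ge\ell/2$ and $Nb^r\ge1$. Draw independent uniform vectors $v_l\in\{\pm1/\sqrt{p'}\}^{p'}$. On cell $l$, define
\[
\psi(z)=\langle z-z_l,\mathbf e_1\rangle\chi_l(z)\in[0,b],\qquad
F(z)=\bigl(z-\psi(z)\mathbf e_1,\ \psi(z)v_l\bigr)\in\RR^r\times\RR^{p'} .
\]
The derivatives of $F$ of order $a\ge1$ are $O(b^{1-a})$. The map $(x,y)\mapsto x+\|y\|\mathbf e_1$ is a $\sqrt2$-Lipschitz left inverse of $F$. Thus Assumption \ref{aF} holds for large $L_0$.

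Let $\mathsf P_z$ be the joint law of the data, their latent variables and $X_0$, given $Z_0=z$ and averaged over the $v_l$. The function $f^*$ will be fixed. Suppose that $z$ and $z'=z+u\mathbf e_1$ lie in the core of cell $l$. Then $F(z)$ and $F(z')$ have the same first $r$ coordinates.

Condition on the latent variables of the data, and let $m_l$ of them lie in cell $l$. The two laws differ only in the last $p'$ coordinates of those $m_l$ observations and of $X_0$. This block is independent of the rest. After division by $\sigma$, it consists of $p'$ independent draws from
\[
\mathsf Q_\mu:=\tfrac12N(\mu,I)+\tfrac12N(-\mu,I),\qquad
\mu=\frac{\bigl((\psi(Z_i))_{Z_i\in\text{ cell }l},\ \psi(z)\bigr)}{\sigma\sqrt{p'}} .
\]
The same holds for $z'$ with a vector $\mu'$. We have $\|\mu-\mu'\|^2=u^2/(\sigma^2p')$, and both squared norms are at most $(m_l+1)b^2/(\sigma^2p')$. Moreover, $\EE[m_l+1]\le3Nb^r$. Lemma \ref{hell} and subadditivity of the squared Hellinger distance over products give
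\[
\mathsf H^2(\mathsf P_z,\mathsf P_{z'})\le\frac{u^2}{4\sigma^2}\min\Bigl\{1,\frac{30Nb^{r+2}}{\sigma^2p'}\Bigr\}\le\frac{Cu^2}{\sigma^2\vee\gamma b^{-(r+2)}} .
\]
Choose $u^2=c\min\{b^2,\ \sigma^2\vee\gamma b^{-(r+2)}\}$, with $c$ so small that $u\le b/4$ and $\mathsf H\le1/2$. The total variation distance is then at most $1/2$. For every predictor,
\[
\EE_z(\wh y-f^*(z))^2+\EE_{z'}(\wh y-f^*(z'))^2\ge\tfrac14(f^*(z)-f^*(z'))^2 .
\]
Take $f^*(z)=\langle z,\mathbf e_1\rangle$ if $s\ge1$, and $f^*(z)=cu^s\sin(\pi\langle z,\mathbf e_1\rangle/u)$ if $s<1$. Both satisfy Assumption \ref{aY}. Integrate over those $z$ for which $z$ and $z'$ lie in the same core. This set has volume at least $2^{-r-1}$. In each cell its first coordinate ranges over an interval of length at least $u$, on which the squared sine averages at least $1/4$. We conclude that
\begin{equation}\label{lb}
\inf_{\wh y}\sup_{\cP}\cE(\wh y)\gtrsim\min\bigl\{b^2,\ \sigma^2\vee\gamma b^{-(r+2)}\bigr\}^{s\wedge1}.
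\end{equation}

\noindent\emph{Step 3: Choice of the cell size.}
Taking $b=1$ in \eqref{lb} gives $((\sigma^2\vee\gamma)\wedge1)^{s\wedge1}$. This accounts for $\sigma^2$ and settles the case $\gamma\ge1$. For $\gamma<1$, put $b_0=\ell\vee\gamma^{1/(r+4)}$ and $b=1/\lceil1/b_0\rceil\in[b_0/2,b_0]$. Then
\[
\tau^2-\sigma^2=\gamma b_0^{-(r+2)}\le b_0^2 .
\]
If $Nb^r\ge1$, \eqref{lb} gives the lower bound $c(\tau^2-\sigma^2)^{s\wedge1}$. Otherwise $\ell\le b_0\le2n^{-1/r}\le2h_n$. In that case $b_0^{2(s\wedge1)}\lesssim\omega(h_n)^2=\delta_n$, and Step 1 suffices.

Finally, if $\ell=1$, only the first family in Step 1 and the choice $b=1$ in Step 2 are needed. With a single cell, Step 2 works with $\chi\equiv1$, which makes $F$ linear. \qed

\section{Auxiliary Lemmas}

Up to an absolute constant in $\sigma$, Assumption \ref{aW} implies the hypothesis of the next lemma, conditionally on $Z$.

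\begin{lemma}\label{subg}
Let $V\in\RR^p$ be centered, with $\|\langle V,v\rangle\|_{L^q}\le\sqrt q\,\sigma\|v\|$ for all $v$ and $q\ge2$.
\begin{enumerate}
\item[(i)] For a fixed matrix $B$, we have $\|BV\|_{L^q}\le\sqrt q\,\sigma\|B\|_\F$.
\item[(ii)] A matrix whose $m$ rows are independent copies of $V$ has operator norm at most $C\sigma(\sqrt m+\sqrt p+x)$ with probability at least $1-2e^{-x^2}$.
\item[(iii)] Suppose that $0\in\mathcal S\subseteq\{\|v\|\le t\}$, and that $\mathcal S$ is covered by $(Ct/x)^r$ balls of radius $x$ for each $x\le t$. Then $\|\sup_{v\in\mathcal S}|\langle V,v\rangle|\|_{L^q}\le C_q\sigma t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Minkowski's inequality. Part (ii) follows from the net argument of \citet[Theorem 4.4.5]{Ve}, which uses only that each bilinear form of the matrix is sub-Gaussian. Part (iii) is Dudley's inequality in its tail form \citep[Theorem 8.1.6]{Ve}.
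\end{proof}

\begin{lemma}\label{assouad}
Suppose that we observe $(\Theta_i,g(\Theta_i)+\epsilon_i)$, $i\in[n]$, with uniform $\Theta_i$ and standard Gaussian $\epsilon_i$. Let $g=A\sum_l\varsigma_l\chi_l$, with unknown $\varsigma_l\in\{0,1\}$. If $nb^rA^2\le1$, the minimax squared $L^2$ risk for $g$ is at least $cA^2$.
\end{lemma}
\begin{proof}
Changing one $\varsigma_l$ gives Kullback--Leibler divergence at most $nb^rA^2/2\le1/2$ and squared $L^2$ distance at least $2^{-r}b^rA^2$. There are $b^{-r}$ cells, so the claim follows from Assouad's lemma \citep[Theorem 2.12]{Ts}.
\end{proof}

\begin{lemma}\label{hell}
Let $\mathsf H^2(\mathsf Q,\mathsf Q')=\int(\sqrt{{\rm d}\mathsf Q}-\sqrt{{\rm d}\mathsf Q'})^2$. If $\|\mu\|,\|\mu'\|\le R$, then
\[
\mathsf H^2(\mathsf Q_\mu,\mathsf Q_{\mu'})\le\tfrac14\|\mu-\mu'\|^2\min\{1,10R^2\}.
\]
\end{lemma}
\begin{proof}
Integrating the derivative of the root density along the segment gives $\mathsf H^2\le\frac14\|\mu-\mu'\|^2\sup\mathcal I$. Here $\mathcal I$ is the Fisher information in the unit direction $w$ of the segment. Since $\mathsf Q_\mu$ is obtained from $N(\mu,I)$ by a random sign change, $\mathcal I\le1$. The score at $x$ is $\langle w,x\rangle\tanh\langle\mu,x\rangle-\langle w,\mu\rangle$. For $\|\mu\|\le1$ we therefore have
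\[
\mathcal I\le\EE\bigl[\langle w,x\rangle^2\langle\mu,x\rangle^2\bigr]\le\|\mu\|^2\sup_{\|w'\|=1}\EE\langle w',x\rangle^4\le10\|\mu\|^2 .
\]
For $\|\mu\|>1$ the same bound follows from $\mathcal I\le1$.
\end{proof}

\end{document}
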